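\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sNc}{\mathscr{N}_{\mathrm{cyc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Leading terms of Kato's Euler system]{Leading terms of Kato's Euler system and\\ the rank-part of the Mazur--Tate conjecture}
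\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ota proved, under mild assumptions, that the Mazur--Tate elements of an elliptic curve over $\Q$ vanish to order at least the Mordell--Weil rank. We give a short proof of his theorem from Kato's Euler system. It uses no derivative operators, no Kolyvagin systems and no parity theorem, and the primes smaller than the rank need not be inverted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The rank-part of the Mazur--Tate conjecture}
Let $E$ be an elliptic curve over $\Q$ of conductor $N$ and rank $r_E$. For each positive integer $S$, the modular symbols of $E$ with denominator $S$ are the coefficients of the \emph{Mazur--Tate element} $\theta_S\in\Q[G_S]$, where $G_S=\Gal(\Q(\mu_S)/\Q)$. Mazur and Tate \cite{MT} formulated a conjecture of Birch and Swinnerton-Dyer type in which $\theta_S$ takes the place of the $L$-function, and the order of vanishing is measured by powers of the augmentation ideal. For a subring $R$ of $\Q$, write $I_S$ for the augmentation ideal of $R[G_S]$. When $S$ is prime to $N$, their prediction about the rank reads as follows.

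\begin{conj}[Mazur--Tate]
If $R$ contains the modular symbols of $E$, then $\theta_S\in I_S^{r_E}$.
\end{conj}

Ota \cite{Ota} proved this for a large class of pairs $(R,S)$. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{The main result}
Throughout, $E$ has no complex multiplication, and $m_\ell=[E(\Q_\ell):E_0(\Q_\ell)]$ is its Tamagawa number at $\ell$. Call a prime $p$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $p\nmid 6N\cdot|E(\F_p)|\prod_{\ell\mid N}m_\ell$, and
\item[(ii)] the representation $G_\Q\to\mathrm{Aut}_{\Zp}(T_p(E))$ is surjective.
\end{enumerate}

\begin{thm}\label{main}
Let $R$ be a subring of $\Q$ such that every prime $p\notin R^\times$ is admissible. Let $S$ be a square-free positive integer prime to $N$, and assume that $E(\F_\ell)[p]$ is cyclic \textup{(}possibly zero\textup{)} for all primes $\ell\mid S$ and $p\notin R^\times$. Then $\theta_S\in R[G_S]$ and
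\[
\theta_S\in I_S^{r_E}.
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item This is \cite[Theorem 1.2]{Ota}, except that Ota also requires the primes $p<r_E$ to be invertible in $R$. His proof adapts Darmon's argument for Heegner points \cite{Da92}. It expands Kato's classes in higher derivatives, proves the divisibility of these by induction on a weight, and obtains the last power of $I_S$ from the $p$-parity theorem. He treats modular forms of higher weight in \cite{Ota23}.
\item Another approach goes through Fitting ideals and determinants of Selmer complexes; see Kurihara \cite{Ku14}, Kataoka \cite{Kk21,Kk22} and Burns--Kurihara--Sano \cite{BKS}. The strongest result of this kind known to us is that of Bullach--Honnor \cite{BH}, which needs neither the cyclicity nor the Tamagawa condition. It rests on one inclusion in the equivariant Tamagawa number conjecture, proved by Bullach--Burns \cite{BB} with an equivariant theory of Euler and Kolyvagin systems. Thus what is new here is the proof and not the statement.
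\item The main external input is Kato's Euler system with its explicit reciprocity law (Theorem \ref{kato}), which the proofs in \cite{Ota} and \cite{BH} also use. We quote no theorem that bounds a Selmer group.
\end{enumerate}
\end{rem}

\subsection{The plan of proof}
Fix an admissible prime $p$ and work modulo a power $q$ of $p$. We regard Kato's class at level $S$ as a cohomology class over $\Q$ with coefficients in a group ring. If it vanishes to order $j$ along the augmentation ideal, it has a \emph{leading term} in degree $j$, which is a class over $\Q$ with coefficients in a sum of modules $E[p^i]$. We never choose coordinates for this term.

Suppose that the classes at all levels vanish to order $j$, and that some leading term in degree $j$ is non-zero. Among the levels where this happens, take those with the most Kolyvagin primes, and let $S$ be the smallest of them. Then $S$ has at most $j$ prime factors, and for every further Kolyvagin prime $\ell$ the class at level $S\ell$ vanishes to order $j+1$. If $j+1<r_E$, some Selmer class of order $q$ is locally trivial at all primes dividing $pS$. For a suitable $\ell$, pairing it with the leading term at level $S\ell$ violates the reciprocity law. This gives vanishing to order $r_E-1$.

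The last step depends on the root number $\varepsilon$. If $\varepsilon=(-1)^{r_E}$, the functional equation of $\theta_S$ supplies the missing power, as in \cite{Ota}. If $\varepsilon=-(-1)^{r_E}$, we apply the functional equation at the \emph{auxiliary} level $S\ell$. It kills the term at $p$ in the reciprocity law. The Selmer class then need not be trivial at $p$, and the same induction runs one step further. So we never have to know which sign occurs.

\begin{rem}
The use of an auxiliary prime and global reciprocity is Kolyvagin's method, applied to orders of vanishing in \cite{Da92,Ota}. Lemma \ref{cheb} and Proposition \ref{ramified} are versions of its standard ingredients (cf.\ \cite[Lemma 5.2.1, Theorem 4.5.4]{Ru}), and the cyclotomic tower plays the same role in the latter as in \cite{Ka99,PR,Ru}. The identity behind Lemma \ref{support} appears in \cite{Da95,Sa}. The local points of Section \ref{sec:local} are those of \cite{Ota}, which come from work of Kurihara \cite{Ku02}, Kobayashi \cite{Ko} and Otsuki \cite{Ots}. The vanishing forced by the functional equation was noticed in \cite[\S1.6]{MT}, and is exploited for Kurihara numbers in \cite{Ku14,Ki}. Our contributions are the extremal choice of level, which replaces the calculus of derivatives, and the treatment of the second sign, which replaces the parity theorem.
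\end{rem}

\noindent\textbf{Notation.}
The letters $\ell,v$ denote primes. We write $M/n$ for $M/nM$, and $\loc_v$ for localization at $v$. Put $\zeta_n=e^{2\pi i/n}$. The automorphism $\zeta_n\mapsto\zeta_n^a$, and its image in any quotient of $G_n$, is written $\delta_a$. For $d\mid n$, all maps induced by $G_n\to G_d$ are written $\pi_{n,d}$. Embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$ are fixed.

\section{Mazur--Tate elements}

Let $f=\sum a_ne^{2\pi inz}$ be the newform of $E$, and $\mathscr L_E$ the period lattice of a N\'eron differential $\omega$. Take $\Omega^+>0$ and $-i\Omega^->0$ maximal with $\mathscr L_E\subseteq\Z\Omega^+\oplus\Z\Omega^-$. For $x\in\Q$, the modular symbols $[x]^\pm\in\Q$ are given by
\[
\lambda(x):=2\pi\int_0^\infty f(x+it)\,dt=[x]^+\Omega^++[x]^-\Omega^-.
\]

\begin{dfn}
The Mazur--Tate element of level $S$ is
\[
\theta_S=\sum_{a\in(\Z/S)^\times}\bigl([a/S]^++[a/S]^-\bigr)\delta_a\in\Q[G_S].
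\]
\end{dfn}

Let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$ of a group ring, and $\varepsilon=\pm1$ the root number of $E$. The following properties are classical; see \cite[Chapter 1]{MT} and \cite[Chapter I, \S\S4, 6, 8]{MTT}.

\begin{prop}\label{mt}
Let $S$ be square-free and prime to $N$.
\begin{enumerate}
\item If $\ell\nmid SN$, then $\pi_{S\ell,S}(\theta_{S\ell})=(a_\ell-\delta_\ell-\delta_\ell^{-1})\theta_S$.
\item If $\chi$ is an even character of conductor $S$, then $\chi(\theta_S)=g(\chi)L(E,\chi^{-1},1)/\Omega^+$, where $g(\chi)=\sum_a\chi(a)\zeta_S^a$.
\item $\theta_S=\varepsilon\,\delta_{-N}^{-1}\,\iota(\theta_S)$.
\end{enumerate}
\end{prop}

Integrality is also well known (cf.\ \cite[\S3]{St}). We recall the argument.

\begin{lem}\label{integral}
If $p$ is admissible and $(S,N)=1$, then $\theta_S\in\Z_{(p)}[G_S]$.
\end{lem}

\begin{proof}
Let $\mathscr L_f$ be the period lattice of $2\pi if(z)dz$ on $X_0(N)$. A cusp $x$ with denominator prime to $N$ is $\Gamma_0(N)$-equivalent to $0$, so $\lambda(x)\equiv\lambda(0)\bmod\mathscr L_f$. For $\ell\nmid N$, the Hecke relation $\sum_{b=1}^{\ell-1}\lambda(b/\ell)=(a_\ell-2)\lambda(0)$ therefore gives $(\ell+1-a_\ell)\lambda(0)\in\mathscr L_f$. Choose $\ell$ with Frobenius $-1$ on $E[p]$. Then $\ell+1-a_\ell\equiv4\bmod p$, so every $\lambda(a/S)$ lies in $\Z_{(p)}\mathscr L_f$. Finally, $\Z_{(p)}\mathscr L_f=\Z_{(p)}\mathscr L_E$. Indeed, the Manin constant of the optimal curve is prime to $p$ because $p\nmid2N$ \cite[Corollary 4.1]{Ma78}, and a cyclic isogeny from that curve to $E$ has degree prime to $p$ because $E[p]$ is irreducible.
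\end{proof}

\section{Euler systems and their leading terms}\label{sec:es}

In Sections \ref{sec:es}--\ref{sec:local}, $p$ is an admissible prime, $T=T_p(E)$, and $q>1$ is a power of $p$. Let $\Q(n)$ be the largest subfield of $\Q(\zeta_n)$ of $p$-power degree, and put
\[
\Gamma_n=\Gal(\Q(n)/\Q),\qquad \Lambda_n=\Zp[\Gamma_n],\qquad A_n=\Lambda_n/q.
\]
These rings are local, and $\Gamma_{nn'}=\Gamma_n\times\Gamma_{n'}$ for coprime $n,n'$. Let $J_n$ be the augmentation ideal of $A_n$, and $\gr_n^j=J_n^j/J_n^{j+1}$ for $j\ge0$.

\subsection{Preliminaries on Galois cohomology}
For a finitely generated $\Lambda_n$-module $M$, let $g\in G_\Q$ act on $T\otimes_{\Zp}M$ by $g\otimes g^{-1}$, and put
\[
H(M)=H^1(\Q,T\otimes M).
\]
Shapiro's lemma identifies the $\Lambda_n$-modules $H^1(\Q(n),T)$ and $H(\Lambda_n)$. Corestriction becomes $\pi_{n,d}$, and the restriction of $z\in H(\Lambda_n)$ to $\Q(n)$ is $\sum_{\gamma\in\Gamma_n}\gamma z\otimes\gamma^{-1}$.

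If $M$ is finite, then $T\otimes M$ is a successive extension of copies of $E[p]$, so $H^0(\Q,T\otimes M)=0$. Hence \emph{$H$ is left exact on finite modules}. In particular, the groups $H(J_n^j)$ form a decreasing filtration of $H(A_n)$.

By a \emph{constant module} we mean a finite $\Z/q$-module $M$ with trivial group action. Examples are $\gr_n^j$ and $\Z/q$; note that $H(\Z/q)=H^1(\Q,E[q])$. For constant $M$, the Kummer map, the Weil pairing and the local invariant give a pairing
\[
(\ ,\ )_v:E(\Q_v)/q\times H(M)\to M.
\]
Call $\xi\in H(M)$ \emph{finite at $v$} if it pairs to zero with all of $E(\Q_v)/q$. Writing $M$ as a sum of cyclic groups, we get two facts from local duality and the reciprocity law for the Brauer group \cite[Chapter I]{Mi}:
\begin{gather}
\text{for $v\nmid pN$, the class $\xi$ is finite at $v$ if and only if it is unramified at $v$;}\label{duality}\\
\sum_v(\loc_v\eta,\xi)_v=0\quad\text{for all }\eta\in\Sel(\Q,E[q]).\label{reciprocity}
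\end{gather}
The real place does not contribute, since $p$ is odd.

\begin{dfn}
A \emph{Kolyvagin prime} is a prime $\ell\nmid pN$ whose Frobenius acts on $E[q]$, in some basis, as $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{dfn}

For such a prime, $\ell\equiv1$ and $a_\ell\equiv2\bmod q$, the group $E(\F_\ell)[p]$ is cyclic, and $E(\Q_\ell)/q\cong E[q]/(\tau-1)E[q]\cong\Z/q$.

\begin{lem}\label{cheb}
Let $M_1,M_2$ be constant modules and $0\ne\xi_i\in H(M_i)$. There are infinitely many Kolyvagin primes $\ell$ with $\loc_\ell\xi_1\ne0$ and $\loc_\ell\xi_2\ne0$.
\end{lem}

\begin{proof}
Choose cocycles for the $\xi_i$ and a basis of $E[q]$. Then $T\otimes M_i=M_i\oplus M_i$, and the image of $\tau-1$ is $M_i\oplus0$. Let $\xi_i'$ be the second coordinate of $\xi_i$, and put $L=\Q(E[q])$.

The central element $-1$ of $\Gal(L/\Q)=\mathrm{GL}_2(\Z/q)$ acts as $-1$, so $H^1(L/\Q,T\otimes M_i)=0$. Thus $\xi_i|_{G_L}$ is a non-zero homomorphism. Its image is stable under $\mathrm{GL}_2(\Z/q)$, hence under the exchange of coordinates, so $\xi_i'|_{G_L}\ne0$.

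Let $g_0\in G_\Q$ act as $\tau$. For $h\in G_L$ we have $\xi_i'(hg_0)=\xi_i'(h)+\xi_i'(g_0)$. This vanishes on at most one coset of a subgroup of $G_L$ of index at least $p>2$. So some $g=hg_0$ has $\xi_1'(g)\ne0$ and $\xi_2'(g)\ne0$. Take a finite Galois extension of $\Q$ containing $L$ through which both cocycles factor. By Chebotarev's theorem, infinitely many primes have $g$ as a Frobenius element in it. These primes have the required property, because the value of a coboundary at $g$ lies in $M_i\oplus0$.
\end{proof}

\subsection{Leading terms}
Let $\sN$ be the set of square-free positive integers prime to $pN$, and put $P_\ell(t)=1-a_\ell t+t^2$.

\begin{dfn}\label{es}
An \emph{Euler system} is a family of classes $z_{Sp^n}\in H(\Lambda_{Sp^n})$, for $S\in\sN$ and $n\ge0$, such that $z_{Sp^n}$ is unramified outside $pNS$ and
\[
\pi_{Sp^{n+1},Sp^n}(z_{Sp^{n+1}})=z_{Sp^n},\qquad
\pi_{S\ell p^n,Sp^n}(z_{S\ell p^n})=P_\ell(\delta_\ell^{-1})z_{Sp^n}\quad(\ell\nmid pNS).
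\]
\end{dfn}

Fix an Euler system until the end of Section \ref{sec:vanishing}.

\begin{dfn}
For $S\in\sN$, write $\ord(z_S)\ge j$ if the image of $z_S$ in $H(A_S)$ lies in $H(J_S^j)$. In that case its image in $H(\gr_S^j)$ is the \emph{leading term in degree $j$}, denoted $z_S^{[j]}$.
\end{dfn}

By left exactness, $z_S^{[j]}=0$ if and only if $\ord(z_S)\ge j+1$. If $\ell\mid S$ and both $z_S$ and $z_{S/\ell}$ have order at least $j$, then, since $\delta_\ell$ acts trivially on $\gr_{S/\ell}^j$,
\begin{equation}\label{norm}
\pi_{S,S/\ell}\bigl(z_S^{[j]}\bigr)=(2-a_\ell)\,z_{S/\ell}^{[j]}.
\end{equation}

We compute local pairings of leading terms over $\Q(S)$. Let $c\in E(\Q(S)\otimes\Q_v)$, let $M$ be any finitely generated $\Lambda_S$-module, and let $\xi\in H(M)$. The group $G_{\Q(S)}$ acts trivially on $M$. So, identifying $c$ with its Kummer class, we may define
\[
\langle c,\xi\rangle_v=\sum_{w\mid v}\mathrm{inv}_w(c_w\cup\mathrm{res}_w\,\xi)\in M,
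\]
where $w$ runs over the places of $\Q(S)$ above $v$. This is natural in $M$. Write $\Tr c\in E(\Q_v)$ for the trace of $c$.

\begin{lem}\label{pairing}
If $\ord(z_S)\ge j$, then the image of $\langle c,z_S\rangle_v\in\Lambda_S$ in $A_S$ lies in $J_S^j$, and its class in $\gr_S^j$ is $(\Tr c,z_S^{[j]})_v$.
\end{lem}

\begin{proof}
Naturality for the maps $\Lambda_S\to A_S\hookleftarrow J_S^j\to\gr_S^j$ shows that the image lies in $J_S^j$ and has class $\langle c,z_S^{[j]}\rangle_v$. As $\gr_S^j$ is constant, the projection formula $\mathrm{cor}(c\cup\mathrm{res}\,\xi)=\mathrm{cor}(c)\cup\xi$ identifies this class with $(\Tr c,z_S^{[j]})_v$.
\end{proof}

\subsection{Local behavior away from $p$}

\begin{prop}\label{finite}
If $\ord(z_S)\ge j$, then $z_S^{[j]}$ is finite at every prime $v\nmid pS$.
\end{prop}

\begin{proof}
The group $E(\Q(S)\otimes\Q_v)$ has a $p$-divisible subgroup of finite index, and $\Lambda_S$ is free over $\Zp$. Hence the homomorphism $c\mapsto\langle c,z_S\rangle_v$ is zero. By Lemma \ref{pairing}, $z_S^{[j]}$ pairs to zero with all traces. Since $v$ is unramified in $\Q(S)$, every point of $E_0(\Q_v)$ is a trace (use Lang's theorem on the reduction and successive approximation on the formal group; cf.\ \cite[\S4]{Ma72}). Since $p\nmid m_v$, the group $E_0(\Q_v)$ maps onto $E(\Q_v)/q$.
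\end{proof}

\begin{prop}\label{ramified}
Let $S\in\sN$ and let $\ell\nmid S$ be a Kolyvagin prime. Assume that $\ord(z_S)\ge j$ and $\ord(z_{S\ell})\ge j+1$. If $\loc_\ell z_S^{[j]}\ne0$, then $z_{S\ell}^{[j+1]}$ is ramified at $\ell$.
\end{prop}

\begin{proof}
In a decomposition group at $\ell$, choose an inertia element $\sigma$ which generates $\Gamma_\ell$, and a Frobenius element $F$ which is trivial in $\Gamma_\ell$. Choose a basis of $E[q]$ in which $F$ acts as $\tau$. Put
\[
B=\varprojlim_nA_{Sp^n}\cong A_S[[X]],\qquad C=A_S/J_S^{j+1},\qquad u=\delta_\ell^{-1}\in B.
\]
As $\ell$ does not split completely in the cyclotomic $\Zp$-extension, $1-u$ has non-zero image in $\F_p[[X]]$. The module $B$ is a successive extension of copies of $\F_p[[X]]$, so $1-u$ is not a zero divisor in $B$.

Let $B[x]$ and $C[x]$ be the rings of dual numbers, so $x^2=0$, and let a bar denote reduction along $B[x]\to C[x]$. Since $q$ divides $|\Gamma_\ell|$, there is a $B$-algebra map $B[\Gamma_\ell]\to B[x]$ with $\sigma^{-1}\mapsto1+x$. On $T\otimes B[x]$, the elements $\sigma$ and $F$ then act as $1+x$ and $u\tau$.

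Continuous $H^1$ commutes with inverse limits of sequences of finite modules \cite[Proposition B.2.3]{Ru}. So $(z_{Sp^n})_n$ and $(z_{S\ell p^n})_n$ give cocycles
\[
\beta:G_\Q\to T\otimes B,\qquad\alpha:G_\Q\to T\otimes B[x].
\]
Change $\beta$ by a coboundary so that $\bar\beta$ has values in $T\otimes\gr_S^j$ and represents $z_S^{[j]}$. We have $P_\ell(u)=(1-u)^2$ in $B$, so the norm relation allows us to change $\alpha$ by a coboundary so that
\begin{equation}\label{alphabeta}
\alpha\equiv(1-u)^2\beta\pmod x.
\end{equation}

We first compute $\alpha(\sigma)$. The cocycle $\beta$ vanishes on the inertia group at $\ell$. On that group, $\alpha$ is therefore a homomorphism to $T\otimes xB$. It factors through tame inertia, so $\sigma'=F\sigma F^{-1}$ satisfies $\alpha(\sigma')=\ell\alpha(\sigma)=\alpha(\sigma)$. Evaluating $\alpha$ on $F\sigma=\sigma'F$ gives
\[
\alpha(F)+u\tau\,\alpha(\sigma)=\alpha(\sigma)+(1+x)\alpha(F),
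\]
that is, $(u\tau-1)\alpha(\sigma)=x(1-u)^2\beta(F)$. Now $(u\tau-1)(u\tau^{-1}-1)=(1-u)^2$. In particular $u\tau-1$ is injective, and cancelling it we obtain
\begin{equation}\label{fs}
\alpha(\sigma)=x\,(u\tau^{-1}-1)\beta(F).
\end{equation}

Next we reduce to $C[x]$, noting that $u$ acts trivially on $\gr_S^j$. By \eqref{alphabeta}, $\bar\alpha$ has values in $T\otimes xC$. By \eqref{fs}, $\bar\alpha(\sigma)=x(\tau^{-1}-1)\bar\beta(F)$. This is non-zero: the class of $\bar\beta$ is unramified and non-zero at $\ell$, so $\bar\beta(F)$ is not in the image of $\tau-1$ on $T\otimes\gr_S^j$, and this image is the kernel of $\tau^{-1}-1$. Inertia acts trivially on $T\otimes xC$, so the class $[\bar\alpha]\in H(xC)$ is ramified at $\ell$.

Finally, the map $A_{S\ell}\to C[x]$ sends $J_{S\ell}$ into the ideal $(J_S,x)$. Hence it sends $J_{S\ell}^{j+1}$ into $xC$ and $J_{S\ell}^{j+2}$ to $0$, and so induces $\gr_{S\ell}^{j+1}\to xC$. The image of $z_{S\ell}^{[j+1]}$ in $H(xC)$ is $[\bar\alpha]$, because the two classes agree in $H(C[x])$ and $H$ is left exact. Thus $z_{S\ell}^{[j+1]}$ is ramified at $\ell$.
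\end{proof}

\section{The order of vanishing of Euler systems}\label{sec:vanishing}

Let $\sNc$ be the set of $S\in\sN$ such that $E(\F_v)[p]$ is cyclic for all $v\mid S$. For $S\in\sNc$,
\begin{equation}\label{cyclic}
E(\Q_v)/q\ \text{ is cyclic for every }v\mid pS.
\end{equation}
For $v\mid S$ this group is $E(\F_v)/q$. For $v=p$, the kernel of reduction is isomorphic to $\Zp$, and its index $|E(\F_p)|$ is prime to $p$.

\begin{thm}\label{key}
Let $r\ge1$, and assume that $\Sel(\Q,E[q])$ has a subgroup $W\cong(\Z/q)^r$.
\begin{enumerate}
\item We have $\ord(z_S)\ge r-1$ for all $S\in\sNc$.
\item Assume also that $z_S^{[r]}$ is finite at $p$ for each $S\in\sNc$ with $\ord(z_S)\ge r$. Then $\ord(z_S)\ge r$ for all $S\in\sNc$.
\end{enumerate}
\end{thm}

The proof needs one lemma on group rings.

\begin{lem}\label{support}
Let $S\in\sN$ and $0\ne\xi\in H(\gr_S^j)$. Then $\pi_{S,S/\ell}(\xi)=0$ for at most $j$ primes $\ell\mid S$.
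\end{lem}

\begin{proof}
Suppose that $\ell_0,\dots,\ell_j$ are distinct primes with this property. Let $e_i$ be the ring endomorphism $A_S\to A_{S/\ell_i}\subseteq A_S$. It acts on the constant module $\gr_S^j$, hence on $H(\gr_S^j)$, and $e_i\xi=0$. So $e=\prod_i(1-e_i)$ fixes $\xi$. On the other hand, write $\gamma\in\Gamma_S$ as $\gamma'\gamma_0\cdots\gamma_j$, with $\gamma_i\in\Gamma_{\ell_i}$ and $\gamma'\in\Gamma_{S/(\ell_0\cdots\ell_j)}$. Then $e(\gamma)=\gamma'\prod_i(\gamma_i-1)\in J_S^{j+1}$. So $e$ is zero on $\gr_S^j$, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $t=r-1$ in case (1) and $t=r$ in case (2). Every $z_S$ has order at least $0$. Let $0\le j<t$, and assume that $\ord(z_S)\ge j$ for all $S\in\sNc$. By induction, it is enough to show that the set
\[
\mathscr X=\{S\in\sNc: z_S^{[j]}\ne0\}
\]
is empty. Suppose that it is not.

\smallskip\noindent\textbf{Step 1. The level.}
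Let $k(S)$ be the number of Kolyvagin primes dividing $S$. By \eqref{norm}, $\pi_{S,S/v}(z_S^{[j]})=0$ for each Kolyvagin prime $v\mid S$. So $k\le j$ on $\mathscr X$, by Lemma \ref{support}. Among the elements of $\mathscr X$ for which $k$ is maximal, let $S$ be the smallest. If $v\mid S$ is not a Kolyvagin prime, then $S/v\notin\mathscr X$, and \eqref{norm} again gives $\pi_{S,S/v}(z_S^{[j]})=0$. By Lemma \ref{support}, $S$ has at most $j$ prime factors.

\smallskip\noindent\textbf{Step 2. The Selmer class.}
Let $\Sigma$ consist of the primes dividing $S$, together with $p$ if $j+1<r$. In either case $|\Sigma|<r$. Fix a surjection $\Z^r\to W$. By \eqref{cyclic}, for $v\in\Sigma$ the map $\Z^r\to W\to E(\Q_v)/q$ factors through a linear form $\Z^r\to\Z$. There are fewer than $r$ of these forms, so they vanish on a common primitive vector. Its image $\eta\in W$ has order $q$, and $\loc_v\eta=0$ for all $v\in\Sigma$.

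\smallskip\noindent\textbf{Step 3. The auxiliary prime.}
Apply Lemma \ref{cheb} to $z_S^{[j]}$ and $(q/p)\eta$. We get a Kolyvagin prime $\ell\nmid S$ such that $\loc_\ell z_S^{[j]}\ne0$ and $\loc_\ell\eta$ generates $E(\Q_\ell)/q\cong\Z/q$. We have $S\ell\in\sNc$ and $k(S\ell)>k(S)$, so $S\ell\notin\mathscr X$. This means that $\ord(z_{S\ell})\ge j+1$. Put $\xi=z_{S\ell}^{[j+1]}$. By Proposition \ref{ramified} and \eqref{duality},
\[
(\loc_\ell\eta,\xi)_\ell\ne0.
\]
But $(\loc_v\eta,\xi)_v=0$ for every $v\ne\ell$. For $v\nmid pS\ell$ this is Proposition \ref{finite}, and for $v\in\Sigma$ it follows from Step 2. The only remaining case is $v=p$ with $j+1=r$, and then $\xi$ is finite at $p$ by the assumption in (2). This contradicts \eqref{reciprocity}.
\end{proof}

\section{Mazur--Tate elements with $p$-adic coefficients}\label{sec:local}

\subsection{Kato's Euler system}
For $S\in\sN$, let $\mathscr O_S$ be the ring of integers of $\Q(S)$, and $E_1(\Q(S)\otimes\Qp)$ the kernel of reduction. As $p$ is odd and unramified in $\Q(S)$, the formal logarithm attached to $\omega$ is a $\Lambda_S$-isomorphism
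\[
\log:E_1(\Q(S)\otimes\Qp)\xrightarrow{\ \sim\ }p\,\mathscr O_S\otimes\Zp.
\]
The dual exponential $\exp^*:H^1(\Q(S),T)\to\Q(S)\otimes\Qp$ is the $\Lambda_S$-linear map for which
\begin{equation}\label{dualexp}
\sum_{w\mid p}\mathrm{inv}_w(c_w\cup\mathrm{res}_w\,z)=\tr_{\Q(S)/\Q}(\log c\cdot\exp^*z)
\qquad\bigl(c\in E_1(\Q(S)\otimes\Qp)\bigr).
\end{equation}

The next theorem is due to Kato \cite[Theorems 9.7 and 12.5]{Ka04}. For this normalization, and for integrality when $E[p]$ is irreducible, see \cite[Theorem 6.1]{Kk21}, and also \cite[Theorem 9.2]{BB}. The usual conventions for the period differ by a sign and a power of $2$, which we absorb into the classes.

\begin{thm}[Kato]\label{kato}
There are classes $y_{Sp^n}\in H^1(\Q(Sp^n),T)$, for $S\in\sN$ and $n\ge0$, with the following properties.
\begin{enumerate}
\item They satisfy Definition \ref{es} with $P_\ell'(t)=1-\ell^{-1}a_\ell t+\ell^{-1}t^2$ in place of $P_\ell(t)$.
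\item If $\chi$ is a character of $\Gamma_S$ of conductor $S$, then
\[
\sum_{\gamma\in\Gamma_S}\chi(\gamma)\exp^*(\gamma y_S)=\Bigl(1-\frac{a_p\chi(p)}p+\frac{\chi(p)^2}p\Bigr)\frac{L(E,\chi,1)}{\Omega^+}.
\]
\end{enumerate}
\end{thm}

We change the Euler factors as in \cite[Lemma 9.6.1]{Ru}. The polynomial $h_\ell=(P_\ell-P_\ell')/|\Gamma_\ell|$ lies in $\Zp[t]$, because $P_\ell\equiv P_\ell'\bmod(\ell-1)$. Put
\[
\z_{Sp^n}=\sum_{d\mid S}\mathrm{res}_{\Q(Sp^n)/\Q(dp^n)}\Bigl(\prod_{\ell\mid S/d}h_\ell(\delta_\ell^{-1})\cdot y_{dp^n}\Bigr).
\]
For $d\mid S$, the terms of $\z_{S\ell p^n}$ indexed by $d\ell$ and by $d$ corestrict to $P_\ell'(\delta_\ell^{-1})$ and $(P_\ell-P_\ell')(\delta_\ell^{-1})$ times the term of $\z_{Sp^n}$ indexed by $d$. Hence $\z$ is an Euler system. It still satisfies Theorem \ref{kato} (2), since the terms with $d\ne S$ do not contribute when $\chi$ has conductor $S$.

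\subsection{Local points and Mazur--Tate elements}
The element $p-a_p\delta_p+\delta_p^2$ of the local ring $\Lambda_S$ has augmentation $|E(\F_p)|$, so it is a unit. Define $c_S\in E_1(\Q(S)\otimes\Qp)$ by
\[
\log c_S=p\,(p-a_p\delta_p+\delta_p^2)^{-1}\tr_{\Q(\zeta_S)/\Q(S)}(\zeta_S).
\]
The trace of $\zeta_{S\ell}$ to $\Q(\zeta_S)$ is $-\delta_\ell^{-1}\zeta_S$, so the trace of $c_{S\ell}$ to level $S$ is $-\delta_\ell^{-1}c_S$. Also $\log c_1=p/|E(\F_p)|$ generates $p\Zp$. Consequently
\begin{equation}\label{generator}
\Tr c_S=\pm c_1\ \text{ generates }E(\Qp)/q.
\end{equation}

\begin{prop}\label{theta}
For $S\in\sN$, the image of $\theta_S$ in $\Lambda_S$ is $\langle c_S,\z_S\rangle_p$.
\end{prop}

\begin{proof}
The restriction of $\z_S$ to $\Q(S)$ is $\sum_\gamma\gamma\z_S\otimes\gamma^{-1}$. Expanding the trace in \eqref{dualexp}, we find $\langle c_S,\z_S\rangle_p=U_SV_S$ in $(\Q(S)\otimes\Qp)[\Gamma_S]$, where
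\[
U_S=\sum_{\gamma\in\Gamma_S}\log(\gamma c_S)\,\gamma,\qquad
V_S=\sum_{\gamma\in\Gamma_S}\exp^*(\gamma\z_S)\,\gamma^{-1}.
\]
We show by induction on $S$ that $\chi(U_SV_S)=\chi(\theta_S)$ for all characters $\chi$ of $\Gamma_S$. These are even, as $p$ is odd.

Suppose that $\chi$ has conductor $S$, and put $b=1-a_p\chi(p)^{-1}/p+\chi(p)^{-2}/p$. Then $\chi(U_S)=b^{-1}g(\chi)$ by the definition of $c_S$, and $\chi(V_S)=b\,L(E,\chi^{-1},1)/\Omega^+$ by Theorem \ref{kato} (2). So Proposition \ref{mt} (2) gives the claim.

Otherwise $\chi$ factors through $\Gamma_{S/\ell}$ for some $\ell\mid S$. The norm relations give
\[
\pi_{S,S/\ell}(U_S)=-\delta_\ell U_{S/\ell},\qquad\pi_{S,S/\ell}(V_S)=P_\ell(\delta_\ell^{-1})V_{S/\ell}.
\]
Since $-\delta_\ell P_\ell(\delta_\ell^{-1})=a_\ell-\delta_\ell-\delta_\ell^{-1}$, the claim follows from Proposition \ref{mt} (1) and the induction hypothesis.
\end{proof}

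\subsection{Application of the functional equation}
For $S\in\sN$, let $\bar\theta_S$ be the image of $\theta_S$ in $A_S$. On $\gr_S^j$ the involution $\iota$ acts as $(-1)^j$, because $\gamma^{-1}-1\equiv-(\gamma-1)\bmod J_S^2$, and $\delta_{-N}$ acts trivially. As $p$ is odd, Proposition \ref{mt} (3) shows that
\begin{equation}\label{sign}
\text{if $\bar\theta_S\in J_S^j$ and $\varepsilon=-(-1)^j$, then $\bar\theta_S\in J_S^{j+1}$.}
\end{equation}

\begin{thm}\label{local}
Let $p$ be admissible, and let $r\ge r_E$ be the $\Zp$-corank of $\Sel(\Q,E[p^\infty])$. Let $S$ be square-free and prime to $N$, with $E(\F_\ell)[p]$ cyclic for all $\ell\mid S$. Then $\theta_S$ lies in the $r$-th power of the augmentation ideal of $\Zp[G_S]$.
\end{thm}

\begin{proof}
By Lemma \ref{integral} we may assume that $r\ge1$. The kernel of $\Zp[G_S]\to\Lambda_S$ is generated by an idempotent of augmentation zero, so it lies in every power of the augmentation ideal. It is therefore enough to treat the image of $\theta_S$ in $\Lambda_S$. If $p\mid S$, then $\Lambda_S=\Lambda_{S/p}$, and this image is a multiple of that of $\theta_{S/p}$ by Proposition \ref{mt} (1). So we may assume that $S\in\sNc$. Ideals of $\Lambda_S$ are $p$-adically closed, so it remains to prove that $\bar\theta_S\in J_S^r$ for every $q$.

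Since $E(\Q)[p]=0$, the group $\Sel(\Q,E[q])=\Sel(\Q,E[p^\infty])[q]$ contains $(\Z/q)^r$, and Theorem \ref{key} applies to $\z$. By Lemma \ref{pairing} and Proposition \ref{theta}, for every $S'\in\sN$ with $\ord(\z_{S'})\ge j$ we have
\begin{equation}\label{link}
\bar\theta_{S'}\in J_{S'}^j,\qquad\bar\theta_{S'}\bmod J_{S'}^{j+1}=\bigl(\Tr c_{S'},\z_{S'}^{[j]}\bigr)_p.
\end{equation}

\emph{The case $\varepsilon=(-1)^r$.} Theorem \ref{key} (1) and \eqref{link} give $\bar\theta_S\in J_S^{r-1}$. Then $\bar\theta_S\in J_S^r$ by \eqref{sign}.

\emph{The case $\varepsilon=-(-1)^r$.} Let $S'\in\sNc$ be any level with $\ord(\z_{S'})\ge r$. By \eqref{link} and \eqref{sign}, $(\Tr c_{S'},\z_{S'}^{[r]})_p=0$. By \eqref{generator}, $\z_{S'}^{[r]}$ is finite at $p$. This is the assumption of Theorem \ref{key} (2). Hence $\ord(\z_S)\ge r$, and $\bar\theta_S\in J_S^r$ by \eqref{link}.
\end{proof}

\section{Proof of the main result}

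\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $R\ne\Q$. Then $R$ is the intersection of the rings $\Z_{(p)}$ with $p\notin R^\times$, so $\theta_S\in R[G_S]$ by Lemma \ref{integral}. The finitely generated $R$-module $M=R[G_S]/I_S^{r_E}$ embeds in $\prod_{p\notin R^\times}M\otimes_R\Zp$. By Theorem \ref{local}, $\theta_S$ has image zero in each factor. Hence $\theta_S\in I_S^{r_E}$.

If $R=\Q$, then $I_S^2=I_S$, and by Proposition \ref{mt} (1) the augmentation of $\theta_S$ is a multiple of $\theta_1$. So we need only show that $\theta_1=0$ when $r_E\ge1$. This is Theorem \ref{local} at level $1$, for any admissible prime. Such primes exist. Condition (ii) holds for all large $p$ by Serre \cite{Se}. Condition (i) holds for all large $p$ that split completely in $\Q(E[2])$, since $|E(\F_p)|$ is then a multiple of $4$ smaller than $4p$.
\end{proof}

\begin{thebibliography}{99}

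\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

\bibitem{BH} D.~Bullach and M.~H.~L.~Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.

\bibitem{BKS} D.~Burns, M.~Kurihara and T.~Sano, \emph{On derivatives of Kato's Euler system and the Mazur--Tate conjecture}, arXiv:2103.11535.

\bibitem{Da92} H.~Darmon, \emph{A refined conjecture of Mazur--Tate type for Heegner points}, Invent. Math. 110 (1992), 123--146.

\bibitem{Da95} H.~Darmon, \emph{Thaine's method for circular units and a conjecture of Gross}, Canad. J. Math. 47 (1995), 302--317.

\bibitem{Kk21} T.~Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. 298 (2021), 1653--1725.

\bibitem{Kk22} T.~Kataoka, \emph{Stark systems and equivariant main conjectures}, Osaka J. Math. 59 (2022), 417--452.

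\bibitem{Ka99} K.~Kato, \emph{Euler systems, Iwasawa theory, and Selmer groups}, Kodai Math. J. 22 (1999), 313--372.

\bibitem{Ka04} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem{Ki} C.-H.~Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

\bibitem{Ko} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. 152 (2003), 1--36.

\bibitem{Ku02} M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. 149 (2002), 195--224.

\bibitem{Ku14} M.~Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, in: Iwasawa Theory 2012, Springer, 2014, 317--356.

\bibitem{Ma72} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. 18 (1972), 183--266.

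\bibitem{Ma78} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. 54 (1987), 711--750.

\bibitem{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.

\bibitem{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{Ota} K.~Ota, \emph{Kato's Euler system and the Mazur--Tate refined conjecture of BSD type}, Amer. J. Math. 140 (2018), 495--542. Numbering as in arXiv:1509.00682 (September 2015).

\bibitem{Ota23} K.~Ota, \emph{On the rank-part of the Mazur--Tate refined conjecture for higher weight modular forms}, Ann. Inst. Fourier 73 (2023), 1319--1364.

\bibitem{Ots} R.~Otsuki, \emph{Construction of a homomorphism concerning Euler systems for an elliptic curve}, Tokyo J. Math. 32 (2009), 253--278.

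\bibitem{PR} B.~Perrin-Riou, \emph{Syst\`emes d'Euler $p$-adiques et th\'eorie d'Iwasawa}, Ann. Inst. Fourier 48 (1998), 1231--1307.

\bibitem{Ru} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton University Press, 2000.

\bibitem{Sa} T.~Sano, \emph{A generalization of Darmon's conjecture for Euler systems for general $p$-adic representations}, arXiv:1406.4618.

\bibitem{Se} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{St} G.~Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. 98 (1989), 75--106.

\end{thebibliography}

\end{document}
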